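\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\rb}{\overline{r}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\Peps}{\mathcal{P}_\epsilon}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\boi}[2]{{]#1,#2[}}
\newcommand{\roi}[2]{{[#1,#2[}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the structure theorem\\ for steady and self-similar inviscid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elling and Roberts proved that a steady and self-similar entropy solution of the
2-d isentropic Euler equations has bounded variation if it is uniformly close to
a supersonic constant, and they determined the waves it can contain. We give a
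short proof which, like theirs, applies to general strictly hyperbolic systems
with genuinely nonlinear or linearly degenerate fields. It rests on Gronwall's
inequality and two elementary lemmas about pairs of constant states. The
consequences for forward and backward 1-d Riemann problems are included.
\end{abstract}

\section{Introduction}

This article is about two-dimensional systems of conservation laws
\begin{equation}\label{eq:claw}
  U_t+f^x(U)_x+f^y(U)_y=0,
\end{equation}
in particular the isentropic Euler equations
\[
  \rho_t+\nabla\cdot(\rho\vec v)=0,\qquad
  (\rho\vec v)_t+\nabla\cdot(\rho\vec v\otimes\vec v)+\nabla p(\rho)=0
\]
for $U=(\rho,\rho\vec v)$. A solution is \emph{steady and self-similar} if it
depends only on the polar angle of $(x,y)$. Such solutions model the flow near a
point where several waves meet, as in regular or Mach reflection. Since $\BV$
estimates generally fail in more than one space dimension \cite{rauch}, it is
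desirable to classify them without assuming any regularity.

Near a constant supersonic state this was done by Elling and Roberts \cite{er}.
On each halfplane the problem is that of a self-similar solution $V(\xi)$ of a
1-d system, forward or backward in time. For genuinely nonlinear systems, Heibig
\cite{heibig} had treated bounded forward solutions, and Dafermos \cite{daf} had
shown that $\BV$ solutions of small oscillation are sums of a Lipschitz function
and a jump function. Later work covers eigenvalues of constant multiplicity
\cite{er2} and large solutions of the full polytropic Euler equations
\cite{roberts}. Recently Plohr, Schecter and Marchesin \cite{psm} studied bounded
self-similar solutions without smallness or admissibility. They obtain $\BV$ when
there are finitely many discontinuities, which need not be the case here.

The difficulty is that a bounded function need not have derivatives or one-sided
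limits anywhere. In \cite{er} limits are replaced by pairs of sequences, which are
analyzed with an averaged Jacobian and shock curves. Linearly degenerate fields
require a theorem of Saks type, on differentiating arbitrary functions along
sequences. The $\BV$ bound comes from a series of pointwise Lipschitz estimates.
We replace these steps by three observations.
\begin{itemize}
\item For a linearly degenerate field, one inequality between two constant
  states (Lemma \ref{lem:ld}) gives the whole result. The solution is never
  differentiated.
\item For a genuinely nonlinear field, the flux and the entropy flux across a ray
  together determine the state (Lemma \ref{lem:chord}). Along a solution the first
  is Lipschitz and the second is monotone up to a Lipschitz function. So the
  solution has one-sided limits from the start.
\item Let $\lambda$ be the eigenvalue of such a field. Then
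  $\lambda(V(\xi))-\xi$ can jump only once between its zeros. A table of signs
  (Lemma \ref{lem:gaps}) settles forward and backward sectors together, and a
  Lipschitz estimate is needed only from one zero to another.
\end{itemize}

Much of the framework is borrowed. The reduction in Sections \ref{sec:steady} and
\ref{sec:change}, the forward and backward sectors, and the idea of following the
sign of $\lambda(V(\xi))-\xi$ come from \cite{er}. The identity \eqref{eq:id}, and
its use to prove constancy and Lipschitz bounds, go back to \cite{daf}; see also
\cite{er,psm}. Integral curves of the eigenvector field, which we use in Lemma
\ref{lem:ld}, are central to the treatment of continuous waves in \cite{psm}. The
expansions in Lemma \ref{lem:chord} are those of Lax \cite{lax57,lax71}; we derive
them without shock curves. We know \cite{heibig} only through the account in
\cite{er}, and claim no priority over it for the genuinely nonlinear steps.

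Here is the result for Euler flow \cite[Section 18.2]{er}. Its counterpart for
general systems consists of Theorems \ref{th:sectors}--\ref{th:forward}.

\begin{theorem}[Elling and Roberts]\label{th:main}
Let $\Ub$ have density $\overline\rho>0$ and velocity $(M\overline c,0)$, where
$M>1$ and $\overline c=c(\overline\rho)$. Assume that $p$ is smooth, with
$c^2:=p_\rho>0$ and $(\rho c)_\rho>0$ at $\overline\rho$. Let $\mu=\arcsin(1/M)$.
There are $\epsilon_0,C,\delta>0$ so that every steady and self-similar admissible
weak solution with $\|U-\Ub\|_{L^\infty}\le\epsilon\le\epsilon_0$, regarded as a
function on the unit circle and modified on a null set, has these properties.
\begin{enumerate}
\item Its total variation is at most $C\epsilon$.
\item It is locally constant outside six sectors of angle at most $C\epsilon$,
  one around each half of the three lines with inclinations $0,\pm\mu$.
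\item In each sector around the $x$-axis it is constant except for at most one
  contact discontinuity.
\item In each $\pm\mu$ sector with $x>0$ it is constant except for at most one
  wave, which is a shock or an expansion wave.
\item In each $\pm\mu$ sector with $x<0$ the number of waves may be infinite.
  The simple waves are compression waves, and any two are separated by a shock.
  On both sides of a shock with jump $[U]$, $U$ is constant on an arc of length
  at least $\delta|[U]|$. In particular the set of shocks is discrete.
\end{enumerate}
\end{theorem}

\section{Steady and self-similar solutions}\label{sec:steady}

Let $f^x,f^y$ be smooth near $\Ub\in\R^m$. Fix one smooth entropy-flux pair
$(\eta,\psi^x,\psi^y)$, so $\psi^i_U=\eta_Uf^i_U$ for $i=x,y$, with $\eta_{UU}$
positive definite. A weak solution of \eqref{eq:claw} is \emph{admissible} if
\[
  \eta(U)_t+\psi^x(U)_x+\psi^y(U)_y\le0
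\]
in the sense of distributions.

On the halfplane $\{\sigma x>0\}$, where $\sigma=\pm1$, a steady and self-similar
solution is a function of $\xi=y/x$. Let $\varphi,\chi$ be test functions on $\R$,
with $\chi\ge0$ supported in $\{\sigma x>0\}$ and of integral $1$. Then
\begin{equation}\label{eq:test}
  \big\langle g(y/x)_x+h(y/x)_y,\ \varphi(y/x)\chi(x)\big\rangle
  =\sigma\big\langle(h-\xi g)_\xi+g,\ \varphi\big\rangle .
\end{equation}
For smooth $g,h$ this follows from the chain rule and $dy=|x|\,d\xi$. It extends to
bounded measurable $g,h$ by approximation.

\section{Change of variables}\label{sec:change}

We assume \emph{strict hyperbolicity}: $\det(xf^y_U(\Ub)-yf^x_U(\Ub))$ vanishes on
exactly $m$ lines through the origin, the \emph{characteristic lines}. Rotate
coordinates so that the $y$-axis is not one of them. Then $f^x_U(\Ub)$ is
invertible, and $V:=f^x(U)$ is a coordinate near $\Vb:=f^x(\Ub)$. Write $f,e,q$
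for $f^y,\psi^x,\psi^y$ as functions of $V$, and $A:=f_V$. The chain rule gives
$e_V=\eta_U$, hence
\begin{equation}\label{eq:pair}
  q_V=e_VA,\qquad e_{VV}=\eta_{UU}(f^x_U)^{-1}.
\end{equation}
Thus $e_{VV}$ is invertible, although it need not be definite.

For a state $W$ define the flux and the entropy flux across the ray $\xi$ by
\[
  F(\xi,W):=f(W)-\xi W,\qquad Q(\xi,W):=q(W)-\xi e(W).
\]
By \eqref{eq:test}, the conservation law and the entropy inequality yield
\begin{align}
  \tfrac{d}{d\xi}F(\xi,V(\xi))+V&=0,\label{eq:F}\\
  \sigma\Big(\tfrac{d}{d\xi}Q(\xi,V(\xi))+e(V)\Big)&\le0\label{eq:Q}
\end{align}
in the sense of distributions on $\R$.

Near $\Vb$ the matrix $A$ has smooth real eigenvalues
$\lambda^1<\dots<\lambda^m$, with smooth right eigenvectors $r^\alpha$. We assume
that each field is \emph{genuinely nonlinear} ($\lambda^\alpha_Vr^\alpha\ne0$ near
$\Vb$) or \emph{linearly degenerate} ($\lambda^\alpha_Vr^\alpha=0$ near $\Vb$). A
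bar denotes the value at $\Vb$.

From now on $V$ is a measurable solution of \eqref{eq:F} with values in the closed
ball $\Peps$ of radius $\epsilon$ around $\Vb$, and $\epsilon$ is sufficiently
small. (Passing from $U$ to $V$ changes $\epsilon$ by a bounded factor.) The
constants $C,K,\delta_L$ and those in $O(\cdot)$ depend only on the system and on
$\Vb$. Inequality \eqref{eq:Q} is not needed before Section \ref{sec:versions}.

\section{Sectors}

By \eqref{eq:F}, $F(\xi,V(\xi))$ agrees a.e.\ with a Lipschitz function $G$, and
$G_\xi=-V$. For a constant state $W$ we have $\partial_\xi F(\xi,W)=-W$. Therefore
\begin{equation}\label{eq:id}
  G(a)=F(a,W)\quad\Longrightarrow\quad
  G(\xi)-F(\xi,W)=\int_a^\xi\big(W-V(\zeta)\big)\,d\zeta\quad\text{for all }\xi.
\end{equation}
For $W\in\Peps$ the integral has norm at most $2\epsilon|\xi-a|$.

\begin{lemma}\label{lem:const}
Let $J$ be an interval, $a\in\overline J$ and $G(a)=F(a,W)$. If for some
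$L<\infty$
\[
  |V(\xi)-W|\le L\,|F(\xi,V(\xi))-F(\xi,W)|\qquad\text{for a.e.\ }\xi\in J,
\]
then $V=W$ a.e.\ on $J$.
\end{lemma}
\begin{proof}
By \eqref{eq:id}, $|V(\xi)-W|\le L\,\big|\int_a^\xi|V-W|\,d\zeta\big|$ a.e.\ on
$J$. Apply Gronwall's inequality on each side of $a$.
\end{proof}

For all $\xi$, and all $W,Z$ within $O(\epsilon)$ of $\Vb$,
\begin{equation}\label{eq:taylor}
  F(\xi,Z)-F(\xi,W)=(\overline A-\xi)(Z-W)+O(\epsilon|Z-W|).
\end{equation}

\begin{theorem}\label{th:sectors}
There is a $K$ so that $V$ is a.e.\ constant on each component of
$\{\xi:\min_\alpha|\xi-\lb^\alpha|>K\epsilon\}$.
\end{theorem}
\begin{proof}
Since $\overline A$ is diagonalizable,
$|(\overline A-\xi)z|\ge C^{-1}\min_\alpha|\xi-\lb^\alpha|\,|z|$. If $K$ is large,
\eqref{eq:taylor} gives $|F(\xi,Z)-F(\xi,W)|\ge\epsilon|Z-W|$ for $W,Z\in\Peps$ and
$\xi$ in any such component $J$. Choose $a\in J$ with $G(a)=F(a,V(a))$ and apply
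Lemma \ref{lem:const} with $W=V(a)$.
\end{proof}

The theorem also applies in coordinates whose vertical axis is a different
noncharacteristic line. Hence $U$ is constant near both halves of the $y$-axis,
and it suffices to study the two halfplanes separately.

Enlarge $K$ so that $|\lambda^\alpha-\lb^\alpha|<K\epsilon$ on $\Peps$. The
intervals
\[
  I^\alpha:=\boi{\lb^\alpha-2K\epsilon}{\lb^\alpha+2K\epsilon}
\]
are disjoint for small $\epsilon$. Each defines one \emph{sector} in each
halfplane. We fix a sector and drop the index $\alpha$. Then $\lambda(\Peps)$ lies
in the middle half of $I$, while $V$ equals constants $V^-$ and $V^+$ a.e.\ on the
left and right quarters of $I$.

Let $N:=\overline A-\lb$, and let $l$ be the row vector with $lN=0$ and $l\rb=1$.
Then $\R^m=\R\rb\oplus\ker l$. The matrix $N$ vanishes on the first summand and
maps the second bijectively onto itself. For $\xi\in\overline I$,
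\eqref{eq:taylor} becomes
\begin{equation}\label{eq:lin}
  F(\xi,Z)-F(\xi,W)=N(Z-W)+O(\epsilon|Z-W|).
\end{equation}

\section{Linearly degenerate sectors}

Assume that the field is linearly degenerate.

\begin{lemma}\label{lem:ld}
For all $\xi\in I$ and $W,Z\in\Peps$,
\begin{equation}\label{eq:ld}
  |\lambda(W)-\xi|\,|Z-W|+|\lambda(Z)-\lambda(W)|\le C\,|F(\xi,Z)-F(\xi,W)|.
\end{equation}
\end{lemma}
\begin{proof}
Scale the field $r$ so that $lr=1$ near $\Vb$. Follow its integral curve from $W$
for the time $s:=l(Z-W)=O(\epsilon)$, and call the endpoint $Y$. Then
\[
  Y-W=s(\rb+O(\epsilon)),\qquad z:=Z-Y\in\ker l.
\]
By linear degeneracy $\lambda$ is constant on the curve, so integrating
$Ar=\lambda r$ gives $f(Y)-f(W)=\lambda(W)(Y-W)$. With
$\gamma:=(\lambda(W)-\xi)s$ this means
$F(\xi,Y)-F(\xi,W)=\gamma(\rb+O(\epsilon))$. Adding \eqref{eq:lin} for the states
$Y,Z$ we get
\[
  F(\xi,Z)-F(\xi,W)=\gamma\rb+Nz+O\big(\epsilon(|\gamma|+|z|)\big).
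\]
The map $(\gamma,z)\mapsto\gamma\rb+Nz$ is an isomorphism from $\R\times\ker l$ to
$\R^m$. Absorbing the error term,
\[
  |\gamma|+|z|\le C\,|F(\xi,Z)-F(\xi,W)|.
\]
Finally $|Z-W|\le C|s|+|z|$ and
$|\lambda(Z)-\lambda(W)|=|\lambda(Z)-\lambda(Y)|\le C|z|$, so the left side of
\eqref{eq:ld} is at most $C(|\gamma|+|z|)$.
\end{proof}

\begin{theorem}\label{th:ld}
In a linearly degenerate sector $\lambda(V^-)=\lambda(V^+)=:a$ and
$F(a,V^-)=F(a,V^+)$. Moreover $V=V^-$ for a.e.\ $\xi<a$ and $V=V^+$ for a.e.\
$\xi>a$. Thus $V$ is constant except for at most one contact discontinuity.
\end{theorem}
\begin{proof}
Let $a:=\lambda(V^-)$ and $b:=\lambda(V^+)$. For small $\beta>0$, the first term in
\eqref{eq:ld} lets us apply Lemma \ref{lem:const} on $I\cap\{\xi<a-\beta\}$, with
$W=V^-$ and $L=C/\beta$, starting from the left end of $I$. So $V=V^-$ a.e.\ to the
left of $a$. In the same way $V=V^+$ a.e.\ to the right of $b$. Since $G$ is
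continuous, $G(a)=F(a,V^-)$ and $G(b)=F(b,V^+)$. Now the second term in
\eqref{eq:ld} and \eqref{eq:id} give
\[
  |b-a|\le C\,|F(b,V^+)-F(b,V^-)|=C\,|G(b)-F(b,V^-)|\le2C\epsilon\,|b-a|.
\]
Hence $a=b$.
\end{proof}

\begin{remark}
The same argument handles the multiple eigenvalues studied in \cite{er2}. Let $A$
be diagonalizable with real eigenvalues of constant multiplicity, and let
$\lambda_V$ vanish on the eigenspace of $\lambda$. Let $\Pi$ be the projection
onto $\ker N$ along the range of $N$. In the proof of Lemma \ref{lem:ld}, write
$\Pi(Z-W)=s\rb$ with a unit vector $\rb\in\ker N$, take for $r$ the eigenvector
field with $\Pi r=\rb$, and replace $\ker l$ by $\ker\Pi$. The constants are
uniform in $\rb$, and nothing else changes.
\end{remark}

\section{Genuinely nonlinear sectors}

Assume that the field is genuinely nonlinear, and normalize $\lambda_Vr=1$ (still
with $l\rb=1$). A \emph{simple wave} is a maximal interval of positive length on
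which $\lambda(V(\xi))=\xi$ and $V_\xi=r(V)$.

\subsection{Discontinuities}

Differentiating $q_V=e_VA$ shows that $e_{VV}A$ is symmetric. Hence
$\rb^Te_{VV}(\Vb)$, which is nonzero by \eqref{eq:pair}, is a left eigenvector of
$\overline A$ for $\lb$:
\[
  \rb^Te_{VV}(\Vb)=\kappa l,\qquad \kappa=\rb^Te_{VV}(\Vb)\,\rb\ne0.
\]
The sector is called \emph{forward} if $\sigma\kappa>0$ and \emph{backward} if
$\sigma\kappa<0$. Let $w:=f_{VV}(\Vb)(\rb,\rb)$. Differentiating $Ar=\lambda r$ in
the direction $\rb$ and multiplying by $l$ gives $lw=1$.

\begin{lemma}\label{lem:chord}
Let $\xi\in\overline I$, and let $W^\pm\in\Peps$ be distinct states with
$F(\xi,W^+)=F(\xi,W^-)$. Then there is an $s\ne0$ with
\begin{align}
  W^+-W^-&=s\,(\rb+O(\epsilon)),\label{eq:c1}\\
  \lambda(W^\pm)-\xi&=\pm\tfrac12s\,(1+O(\epsilon)),\label{eq:c2}\\
  Q(\xi,W^+)-Q(\xi,W^-)&=\tfrac1{12}s^3(\kappa+O(\epsilon)).\label{eq:c3}
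\end{align}
In particular $W\mapsto(F(\xi,W),Q(\xi,W))$ is injective on $\Peps$.
\end{lemma}
\begin{proof}
Let $d:=W^+-W^-$ and $s:=ld$. Then $d-s\rb\in\ker l$, and
$N(d-s\rb)=O(\epsilon|d|)$ by \eqref{eq:lin}. So $d-s\rb=O(\epsilon|d|)$, which
gives $s\ne0$ and \eqref{eq:c1}.

Consider the segment $W(\tau):=W^-+\tau d$, $0\le\tau\le1$, and
$h(\tau):=F(\xi,W(\tau))-F(\xi,W^-)$. We have $h(0)=h(1)=0$ and
$h''=f_{VV}(W(\tau))(d,d)=s^2(w+O(\epsilon))$. Integrating,
\[
  h'(\tau)=s^2\big((\tau-\tfrac12)w+O(\epsilon)\big),\qquad
  h(\tau)=s^2\big(\tfrac12\tau(\tau-1)w+O(\epsilon)\big).
\]
At the endpoints the first formula reads
$(A(W^\pm)-\xi)d=\pm\frac12s^2(w+O(\epsilon))$. Multiply by a left eigenvector
$l+O(\epsilon)$ of $A(W^\pm)$ for $\lambda(W^\pm)$ to obtain \eqref{eq:c2}. By
\eqref{eq:pair}, $Q(\xi,W(\tau))$ has derivative $e_V(W(\tau))h'(\tau)$.
Integration by parts gives
\[
  Q(\xi,W^+)-Q(\xi,W^-)=-\int_0^1d^{\,T}e_{VV}(W(\tau))\,h(\tau)\,d\tau
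  =\tfrac1{12}s^3(\kappa\,lw+O(\epsilon)),
\]
which is \eqref{eq:c3}.
\end{proof}

\subsection{Versions}\label{sec:versions}

From here on $V$ also satisfies \eqref{eq:Q}. We write
\[
  \phi(\xi):=\lambda(V(\xi))-\xi,\qquad [V]:=V(\xi+)-V(\xi-).
\]

\begin{lemma}\label{lem:version}
After modification on a null set, $V$ is right-continuous on $I$, has left limits,
and satisfies $F(\xi,V(\xi\pm))=G(\xi)$ for all $\xi\in I$. At every jump (or
\emph{shock}) we have $|\phi(\xi\pm)|\ge\delta_L|[V]|$ with a constant
$\delta_L>0$, and
\begin{equation}\label{eq:lax}
  \begin{aligned}
    \phi(\xi-)&>0>\phi(\xi+)&&\text{in a forward sector,}\\
    \phi(\xi-)&<0<\phi(\xi+)&&\text{in a backward sector.}
  \end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chord}, $\Psi(\xi,W):=(\xi,F(\xi,W),Q(\xi,W))$ is a continuous
injection of the compact set $\overline I\times\Peps$. So its image is closed and
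its inverse is continuous.

By \eqref{eq:Q}, $Q(\xi,V(\xi))$ agrees a.e.\ with a right-continuous function $H$
for which $\sigma\big(H(\xi)+\int_0^\xi e(V)\,d\zeta\big)$ is nonincreasing. The
curve $(\xi,G(\xi),H(\xi))$ is right-continuous and has left limits. It lies in
the image of $\Psi$ for a.e.\ $\xi\in I$, hence for all $\xi\in I$. Applying
$\Psi^{-1}$ to it gives the required version of $V$.

At a jump, apply Lemma \ref{lem:chord} to $W^\pm=V(\xi\pm)$. Since
$\sigma(H(\xi+)-H(\xi-))\le0$, \eqref{eq:c3} gives $\sigma\kappa s<0$. The
remaining claims follow from \eqref{eq:c1} and \eqref{eq:c2}.
\end{proof}

\subsection{Resonance}

We use this version of $V$. Let $\Rx:=\{\xi\in I:\phi(\xi)=0\}$ be the
\emph{resonance set}. By \eqref{eq:lax}, $V$ is continuous at every point of $\Rx$.
The components of $I\setminus\Rx$ will be called \emph{gaps}.

\begin{lemma}\label{lem:gaps}
$\Rx$ is compact. On each gap $\boi ab$, $V$ is constant except for at most one
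shock, as follows.
\begin{center}
\begin{tabular}{cc|cc|l}
$a$ in & $b$ in & $\phi$ near $a$ & $\phi$ near $b$ & conclusion\\ \hline
$\partial I$ & $\Rx$ & $+$ & $+$ & no shock\\
$\Rx$ & $\partial I$ & $-$ & $-$ & no shock\\
$\partial I$ & $\partial I$ & $+$ & $-$ & one shock, and the sector is forward\\
$\Rx$ & $\Rx$ & $-$ & $+$ & one shock, and the sector is backward
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $\xi_0\in I\setminus\Rx$, and let $W$ be one of $V(\xi_0\pm)$. Whether or not
$V$ jumps at $\xi_0$, we have $\lambda(W)\ne\xi_0$. The other eigenvalues lie
outside $I$, so $A(W)-\xi_0$ is invertible. As $\xi\to\xi_0$ from the
corresponding side,
\[
  F(\xi,V(\xi))-F(\xi,W)=\big(A(W)-\xi_0+o(1)\big)\big(V(\xi)-W\big).
\]
By Lemma \ref{lem:const} and right-continuity, $V=W$ on an open interval adjoining
$\xi_0$ on that side. It follows that $I\setminus\Rx$ is open and that shocks do
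not accumulate inside a gap. Since $\Rx$ lies in the middle half of $I$, it is
compact.

It also follows that $V$ is constant on every shock-free subinterval of a gap.
There $\phi$ has slope $-1$ and no zero, so it keeps its sign. By \eqref{eq:lax}
all shocks change the sign of $\phi$ in the same direction. Hence a gap cannot
contain two consecutive shocks. It therefore contains at most one, and it contains
one exactly if $\phi$ has different signs near its two ends.

If $a\in\Rx$, then $\phi(\xi)=a-\xi<0$ just to the right of $a$. If $b\in\Rx$, then
$\phi(\xi)=b-\xi>0$ just to the left of $b$. Finally $\phi$ is positive on the left
quarter of $I$ and negative on the right quarter. With \eqref{eq:lax} this gives
the table.
\end{proof}

\begin{lemma}\label{lem:lip}
For $a,b\in\Rx$ we have $|V(b)-V(a)|\le C|b-a|$. Every component of $\Rx$ with
positive length is a simple wave.
\end{lemma}
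\begin{proof}
The linear map $z\mapsto(Nz,\lambda_V(\Vb)z)$ is injective, since $\ker N=\R\rb$ and
$\lambda_Vr=1$. So \eqref{eq:lin} and the same expansion for $\lambda$ give
\[
  |V(b)-V(a)|\le C\big(|F(b,V(b))-F(b,V(a))|+|\lambda(V(b))-\lambda(V(a))|\big).
\]
The first term in the bracket is at most $2\epsilon|b-a|$ by \eqref{eq:id}, and the
second equals $|b-a|$.

On an interval in $\Rx$, $V$ is therefore Lipschitz. Almost everywhere on it,
\eqref{eq:F} gives $(A(V)-\lambda(V))V_\xi=0$, and $\phi=0$ gives
$\lambda_VV_\xi=1$. Hence $V_\xi=r(V)$.
\end{proof}

\subsection{Backward sectors}

\begin{theorem}\label{th:backward}
In a genuinely nonlinear backward sector the following hold.
\begin{enumerate}
\item[(a)] For each shock $\xi_0$ there are $a,b\in\Rx$ with
  $a\le\xi_0-\delta_L|[V]|$ and $b\ge\xi_0+\delta_L|[V]|$ so that $V$ is constant
  on $\roi a{\xi_0}$ and on $[\xi_0,b]$.
\item[(b)] On an open interval without shocks, $V$ is constant except for at most
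  one simple wave.
\item[(c)] $V=V_S+V_L$, where $V_S(\xi)$ is the absolutely convergent sum of the
  jumps at points $\le\xi$, and $V_L$ is Lipschitz with a constant independent of
  $V$. The total variation of $V$ on $I$ is $O(\epsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:gaps} the shocks correspond one-to-one to the gaps $\boi ab$ with
$a,b\in\Rx$. In such a gap $V=V(a)$ before the shock $\xi_0$ and $V=V(b)$ after it.
Thus $\phi(\xi_0-)=a-\xi_0$ and $\phi(\xi_0+)=b-\xi_0$, and Lemma
\ref{lem:version} gives (a).

An interval without shocks contains no such gap, so its intersection with $\Rx$ is
connected or empty. Lemmas \ref{lem:gaps} and \ref{lem:lip} give (b).

The jump in the gap $\boi ab$ is $V(b)-V(a)$. By Lemma \ref{lem:lip} its size is at
most $C(b-a)$. The gaps are disjoint, so these sizes sum to at most $C|I|$, and
$V_S$ is $C$-Lipschitz on $\Rx$. Hence $V_L:=V-V_S$ is $2C$-Lipschitz on $\Rx$. It
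is constant on the closure in $I$ of each gap, so it is $2C$-Lipschitz on $I$.
Since $|I|=4K\epsilon$, this proves (c).
\end{proof}

\subsection{Forward sectors}

\begin{theorem}\label{th:forward}
In a genuinely nonlinear forward sector, $V$ is constant except for at most one
wave, which is a shock or a simple wave. Its total variation on $I$ is
$O(\epsilon)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:gaps} no gap has both ends in $\Rx$, so $\Rx$ is empty, a point or
a closed interval of positive length. By Lemmas \ref{lem:gaps} and \ref{lem:lip}
these cases give a single shock, a constant, and a single simple wave,
respectively. The variation is at most $2\epsilon$ for a shock and $C|I|$ for a
simple wave.
\end{proof}

\begin{remark}[Riemann problems]
Let $V_t+f(V)_y=0$ be a strictly hyperbolic 1-d system with genuinely nonlinear or
linearly degenerate fields and a uniformly convex entropy $e$. Its admissible
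solutions $V(y/t)$ satisfy \eqref{eq:F} and \eqref{eq:Q} with
$\sigma=\operatorname{sgn}t$, and $\kappa>0$. Consider those with values in
$\Peps$. For $t<0$ we have shown that their total variation is $O(\epsilon)$. For
$t>0$ they consist of $m+1$ constant states, joined by at most one contact, simple
wave or Lax shock of each family. Lax's theorem \cite[Section 9]{lax57} states that
two states close to $\Vb$ are joined by exactly one solution of this form that
stays near $\Vb$. So admissible self-similar solutions of the forward Riemann
problem are unique among measurable functions with values in $\Peps$.
\end{remark}

\section{Isentropic Euler}

\subsection{Calculations}

We check the assumptions of Sections \ref{sec:steady} and \ref{sec:change} in the
setting of Theorem \ref{th:main}. (In units with $\overline\rho=\overline c=1$, the
condition $(\rho c)_\rho>0$ is the condition $c_\rho>-1$ of \cite{er}.)

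The flux across a line with unit normal $\vec n$ is
$(\rho v_n,\ \rho v_n\vec v+p\vec n)$, where $v_n=\vec v\cdot\vec n$. A variation
$(\dot\rho,\dot{\vec v})$ lies in the kernel of its differential if and only if
\[
  v_n\dot\rho+\rho\,\dot{\vec v}\cdot\vec n=0,\qquad
  \rho v_n\dot{\vec v}+c^2\dot\rho\,\vec n=0.
\]
This system has determinant $\rho^2v_n(v_n^2-c^2)$. Since $M>1$, the $y$-axis is not
characteristic. Any other line has direction $\vec\omega=(\cos\theta,\sin\theta)$
with $|\theta|<\pi/2$, and normal $\vec n=(-\sin\theta,\cos\theta)$. It is
characteristic if and only if
\begin{equation}\label{eq:char}
  v_n+kc=0\qquad\text{for some }k\in\{-1,0,1\}.
\end{equation}
At $\Ub$ the solutions are $\theta=k\mu$, so the system is strictly hyperbolic. The
eigenvalues are $\lambda=\tan\theta$, and the kernels above are the eigenvectors,
written in the variables $(\rho,\vec v)$.

Differentiating \eqref{eq:char} gives
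\[
  (\vec v\cdot\vec\omega)\,\dot\theta=\dot{\vec v}\cdot\vec n+kc_\rho\dot\rho,
\]
where $\vec v\cdot\vec\omega>0$ near $\Ub$. For $k=0$ the kernel is spanned by
$(0,\vec\omega)$. Then $\dot\theta=0$, so this field is linearly degenerate. For
$k=\pm1$ it is spanned by $(\rho,kc\vec n)$. Then
$(\vec v\cdot\vec\omega)\dot\theta=k(\rho c)_\rho\ne0$, so these fields are
genuinely nonlinear.

The last formula also shows that $\rho_\xi$ has the sign of $k$ in a simple wave.
Along a particle path in the wave, $\xi$ changes at the rate
$v_n/(x\cos\theta)=-kc/(x\cos\theta)$. So simple waves expand the gas if $x>0$ and
compress it if $x<0$.

As entropy take the energy $\eta=\rho(\mathcal E(\rho)+\frac12|\vec v|^2)$, where
$\mathcal E_\rho=p/\rho^2$, with flux $(\eta+p)\vec v$. Its Hessian in $U$ is the
positive definite form $c^2\dot\rho^2/\rho+\rho|\dot{\vec v}|^2$. By
\eqref{eq:pair} and the symmetry of $e_{VV}$, the matrix $(f^x_U)^{-1}$ is
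self-adjoint for the inner product $\eta_{UU}$. The eigenvalues of $f^x_U(\Ub)$ are
$M\overline c$ and $(M\pm1)\overline c$, which are positive. Hence $e_{VV}(\Vb)$ is
positive definite, $\kappa>0$, and the forward sectors are those with $x>0$.

\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{th:main}]
The changes from $V$ to $U$, and within the sectors from $\xi$ to the polar angle,
are bi-Lipschitz with constants independent of $\epsilon$. Statement 2 is Theorem
\ref{th:sectors} together with the comment on the $y$-axis that follows it.
Statement 3 is Theorem \ref{th:ld}. Given the calculations above, statement 4 is
Theorem \ref{th:forward}, and statement 5 is Theorem \ref{th:backward}(a) and (b).
Statement 1 follows by adding the variations in the six sectors.
\end{proof}

\begin{remark}
As noted in \cite{er}, infinitely many waves do occur in statement 5. Take $s_j>0$
with $\sum s_j$ much smaller than $\epsilon$, and $V_0=\Vb$. Choose $V_{j+1}$ with
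$\lambda(V_{j+1})=\lambda(V_j)+s_j$, on either the simple wave curve or the shock
curve \cite{lax57} of $V_j$. The wave from $V_j$ to $V_{j+1}$ lies in
$[\lambda(V_j),\lambda(V_{j+1})]$ and is admissible for $x<0$; for a shock this is
Lemma \ref{lem:chord}. The $V_j$ converge to some $V_\infty$, so the resulting
profile is continuous where the waves accumulate, and it satisfies \eqref{eq:F} and
\eqref{eq:Q}. On $x>0$ use Lax's solution with left state $V_\infty$ and right state
$V_0$. The two halves agree along the $y$-axis, and the origin is removable because
the solution is bounded.
\end{remark}

\end{document}
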